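\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Op{{\rm Op}}
\def\vol{{\rm vol}}
\def\osc{{\rm osc}}
\def\U{{\mathcal U}_\Phi}
\def\Az{{\mathcal A}_0}
\def\Am{{\mathcal A}_{\rm meas}}

\begin{document}
\title[]{The changes of variables that preserve the semi-classical calculus\\ on graded Lie groups and filtered manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
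We determine all the homeomorphisms of graded Lie groups, and locally of filtered manifolds, under which the semi-classical pseudodifferential calculus is invariant at leading order. No differentiability is assumed, and the remainder is estimated from above and from below. In the stratified case, invariance holds exactly for the locally bi-Lipschitz maps whose Pansu derivative has vanishing mean oscillation. Semi-classical measures have a transformation law if and only if this derivative is continuous, and the remainder is $O(\eps^\alpha)$, $0<\alpha\leq 1$, if and only if it is $\alpha$-H\"older. On stratified groups, the remainder is $o(\eps)$ only for affine maps.
\end{abstract}

\subjclass[2020]{43A80, 47G30, 58J40, 53C17}
\keywords{Semi-classical analysis, graded Lie groups, filtered manifolds, Pansu derivative, vanishing mean oscillation}

\maketitle
\tableofcontents

\section{Introduction}

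The semi-classical calculus of a graded Lie group quantizes fields of operators indexed by the group and its unitary dual \cite{FF}. As in the Euclidean theory \cite{Zw}, the geometric meaning of these symbols comes from their behaviour under changes of variables. Fermanian Kammerer, Fischer and Flynn proved in \cite[Theorem~1.8]{FFF} that conjugation by a smooth diffeomorphism respecting the filtrations acts on symbols through the Pansu derivative, up to an error $O(\eps)$ in operator norm.

\smallskip

The smooth theory is also available on filtered manifolds. It can be expressed through the tangent groupoid and its functoriality, due to Choi and Ponge \cite{CP} and to van Erp and Yuncken \cite{vEY}, or through the symbolic quantization of \cite{FFF2}. In the commutative setting and without a semi-classical parameter, Kordyukov, Sukochev and Zanin \cite{KSZ} prove the diffeomorphism invariance of the $C^*$-algebraic principal symbol. Closest to us, Hofmann, Mitrea and Taylor \cite{HMT} build a symbolic calculus modulo compact operators on Lipschitz surfaces whose normal has vanishing mean oscillation (VMO). The idea that a derivative in VMO can replace a continuous one is present in their work. All these results give sufficient conditions. The rigidity theorem of Duistermaat and Singer \cite{DS} goes in the converse direction, but it concerns isomorphisms of the smooth classical calculus.

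\smallskip

We prove here necessary and sufficient conditions. We start from any homeomorphism for which the conjugation makes sense, and we allow the transformed symbol to be merely measurable in space. The bi-Lipschitz property, the existence of the Pansu derivative and the formula of \cite{FFF} for the symbol then all follow from invariance. We also show that the remainder is comparable to an explicit geometric quantity. We are not aware of earlier statements of these converse results, even on $\R^n$.

\subsection{Graded groups and filtered manifolds}\label{sec:setting}

The questions we study are local, so we work with a fixed adapted frame. Let $M$ be a connected smooth manifold with a frame $X_1,\ldots,X_n$ and integer weights $1\leq\upsilon_1\leq\cdots\leq\upsilon_n$ such that
$$
[X_i,X_j]=\sum_{\upsilon_k\leq \upsilon_i+\upsilon_j}c_{ij}^kX_k,\qquad c_{ij}^k\in\mathcal C^\infty(M).
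$$
Every point of a filtered manifold has such a neighbourhood. We equip $M$ with the measure, written $dx$ or $\vol$, for which the frame has volume one. On $\R^n$, with canonical basis $(e_j)$, we set
$$
\delta_ru=(r^{\upsilon_j}u_j)_j,\qquad |u|=\max_j|u_j|^{1/\upsilon_j},\qquad Q=\upsilon_1+\cdots+\upsilon_n.
$$
Euclidean norms and operator norms are written $\|\cdot\|$.

The numbers $c_{ij}^k(x)$ with $\upsilon_k=\upsilon_i+\upsilon_j$ are the structure constants of a graded Lie algebra. Its group $G_x$ is the \emph{osculating group} at $x$. In exponential coordinates, $G_x$ is $\R^n$ with a polynomial law that depends smoothly on $x$. The inverse of $u$ is $-u$, and Lebesgue measure is bi-invariant. We call $M$ \emph{stratified} when every $G_x$ is generated by its elements of weight one. This is the case of equiregular sub-Riemannian manifolds.

Let $\exp_xu$ be the time-one flow of $\sum u_jX_j$ issued from $x$. On a symmetric neighbourhood of the diagonal, the relation $x=\exp_y\Theta(x,y)$ defines a smooth map $\Theta(x,y)=-\Theta(y,x)$, which is a chart in each variable. We set
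$$
E_{x,\eps}(u)=\exp_x(\delta_\eps u),\qquad \Theta_\eps=\delta_\eps^{-1}\Theta .
$$

Let $d(x,y)$ be the infimum of the $r>0$ such that $x$ and $y$ are joined in time one by a curve with velocity $\sum b_j(t)X_j$, where $|b_j|\leq r^{\upsilon_j}$. When $M$ is stratified, we take instead for $d$ the Carnot--Carath\'eodory distance of the fields of weight one. In both cases $d$ is a distance defining the topology, and its open balls $B(x,r)$ are connected. By the theorems of Nagel, Stein and Wainger \cite{NSW},
\begin{equation}\label{eq:NSW}
d(x,y)\asymp|\Theta(x,y)|,\qquad \vol\, B(x,r)\asymp r^Q,
\end{equation}
for $x$ in a compact set, $y$ close to $x$ and $r$ small.

The basic example is a connected open subset of a graded group $G$, with an adapted left-invariant frame. Then $G_x=G$, $E_{x,\eps}(u)=x\,\delta_\eps u$ and $\Theta(x,y)=y^{-1}x$.

We fix a second manifold $N$ of the same kind, whose weights may be different. Its objects carry a prime when confusion is possible. We speak of the \emph{group case} when both $M$ and $N$ are as in the basic example, and we set
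$$
\tau=0\ \mbox{ in the group case},\qquad \tau=1\ \mbox{ otherwise}.
$$

\subsection{Changes of variables}

A \emph{change of variables} is a homeomorphism $\Phi:M\to N$ such that $\Phi$ and $\Phi^{-1}$ preserve null sets. Its Jacobian $J$ is the density of the measure $F\mapsto\vol\,\Phi(F)$, and
$$
\U f=J^{1/2}\,f\circ\Phi
$$
defines a unitary operator from $L^2(N)$ onto $L^2(M)$. We say that $\Phi$ is \emph{locally bi-Lipschitz} when $d'(\Phi(x),\Phi(y))\asymp d(x,y)$ on each compact set. We consider the rescaled maps
$$
\Phi_{x,\eps}=(E'_{\Phi(x),\eps})^{-1}\circ\Phi\circ E_{x,\eps}.
$$
In the group case, $\Phi_{x,\eps}(u)=\delta_\eps^{-1}(\Phi(x)^{-1}\Phi(x\delta_\eps u))$.

\begin{definition}
The map $\Phi$ is \emph{Pansu differentiable} at $x$ when, as $\eps\to0$, $\Phi_{x,\eps}$ converges locally uniformly to a group morphism $A_x:G_x\to G'_{\Phi(x)}$. The \emph{Pansu derivative} $A_x$ is then linear and intertwines the dilations. We say that $\Phi$ is
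\begin{enumerate}
\item \emph{admissible} when it is locally bi-Lipschitz and Pansu differentiable almost everywhere;
\item \emph{of class $\mathcal C^1_P$} when it is Pansu differentiable everywhere, every $A_x$ is invertible, and $\Phi_{x,\eps}(u)\to A_xu$ locally uniformly in $(x,u)$;
\item \emph{of class $\mathcal C^{1,\alpha}_P$}, $\alpha>0$, when it is of class $\mathcal C^1_P$ and $\|\Phi_{x,\eps}(u)-A_xu\|=O(\eps^\alpha)$ locally uniformly in $(x,u)$.
\end{enumerate}
\end{definition}

The class $\mathcal C^1_P$ corresponds to the uniform Pansu differentiability of \cite{FFF}. Invariance of the calculus is governed by an averaged form of this notion, in the spirit of Dorronsoro's affine approximation numbers \cite{Do}.

\begin{definition}
Let $\Phi$ be admissible. Its \emph{Taylor remainder at scale $\eps$} is
$$
\rho_\eps(x,y)=\big\|\Theta'_\eps(\Phi(x),\Phi(y))-A_x\Theta_\eps(x,y)\big\| .
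$$
For a compact set $K\subset M$ and $\eps$ small, we set
$$
\beta(x,\eps)=\eps^{-Q}\|\rho_\eps\|_{L^2(B(x,\eps)\times B(x,\eps))},\qquad \omega_K(\eps)=\sup_{x\in K}\beta(x,\eps).
$$
\end{definition}

\subsection{The semi-classical calculus}

A symbol is a field of operators
$$
\sigma(x,\pi)=\int_{G_x}\kappa_x(z)\pi(z)^*dz,\qquad x\in M,\ \pi\in\widehat G_x,
$$
and $\kappa$ is its \emph{convolution kernel}. We write $\sigma\in\Az(M)$ when $\kappa\in\mathcal C_c^\infty(M,\mathcal S(\R^n))$. We write $\sigma\in\Am(M)$ when $\kappa$ is measurable, vanishes for $x$ outside a compact set $K$, and satisfies $|\kappa_x(z)|\leq \Lambda(z)$ for some $\Lambda\in L^1(\R^n)$.

We fix a smooth function $\chi:M\times M\to[0,1]$, equal to $1$ near the diagonal and properly supported in the domain of $\Theta$. We set
\begin{equation}\label{eq:Op}
\Op_\eps(\sigma)f(x)=\eps^{-Q}\int_M\kappa_x(\Theta_\eps(x,y))\,\chi(x,y)f(y)\,dy .
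\end{equation}
Schur's test gives
\begin{equation}\label{eq:Schur}
\|\Op_\eps(\sigma)\|_{\mathcal L(L^2(M))}\leq C_K\|\Lambda\|_{L^1}.
\end{equation}
Up to a Jacobian factor equal to $1$ on the diagonal, \eqref{eq:Op} is the semi-classical form of the local quantization of \cite{FFF2}. In the group case, the quantization of \cite{FFF} is obtained by deleting $\chi$. By Young's inequality, this changes the operator by at most $\int_{|z|\geq c/\eps}\Lambda$. This is $o(1)$, and it is $O(\eps^\infty)$ for rapidly decreasing kernels. Hence all our results apply to that quantization too.

A bounded sequence $(f_k)$ in $L^2(M)$ has \emph{semi-classical measure} $\mu$ at the scales $\eps_k\to0$ when
$$
(\Op_{\eps_k}(\sigma)f_k,f_k)\longrightarrow\mu(\sigma)\qquad\mbox{for all }\sigma\in\Az(M).
$$
By \eqref{eq:Schur} and separability, this always holds along a subsequence. In the group case, the functional $\mu$ is the operator-valued measure $\Gamma d\gamma$ of \cite{FFF}.

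\subsection{Main results}

For a change of variables $\Phi$ and $\sigma\in\Az(N)$, we set
$$
T_\eps(\sigma)=\U\circ\Op_\eps(\sigma)\circ\U^{-1}.
$$
When $\Phi$ is admissible, $A_x$ and $A_x^{-1}$ are locally bounded (Lemma~\ref{lem:tangent}). We then define
$$
\Phi^*\sigma(x,\pi)=\sigma(\Phi(x),\pi\circ A_x^{-1}),\qquad R_\eps(\sigma)=T_\eps(\sigma)-\Op_\eps(\Phi^*\sigma).
$$
The symbol $\Phi^*\sigma$ has convolution kernel $|\det A_x|\,\kappa_{\Phi(x)}(A_xz)$, so it belongs to $\Am(M)$.

\begin{theorem}\label{thm:inv}
For a change of variables $\Phi:M\to N$, the following are equivalent.
\begin{itemize}
\item[(i)] For every $\sigma\in\Az(N)$ there is $\widetilde\sigma\in\Am(M)$ such that $T_\eps(\sigma)=\Op_\eps(\widetilde\sigma)+o(1)$ in $\mathcal L(L^2(M))$.
\item[(ii)] $\Phi$ is admissible, and $\omega_K(\eps)\to0$ for every compact set $K\subset M$.
\end{itemize}
In this case, $\widetilde\sigma=\Phi^*\sigma$ at almost every $x$.

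Moreover, let $0<\alpha\leq1$, or let $\alpha>0$ be arbitrary in the group case. Then {\rm (i)} holds with $O(\eps^\alpha)$ in place of $o(1)$ if and only if $\Phi$ is of class $\mathcal C_P^{1,\alpha}$.
\end{theorem}

The rates come from the following two-sided estimate.

\begin{theorem}\label{thm:rem}
Let $\Phi$ be admissible and let $K\subset M$ be compact.
\begin{enumerate}
\item If the spatial support of $\sigma\in\Az(N)$ lies in the interior of $\Phi(K)$, then for every $\ell\geq 1$ and all small $\eps$,
$$\|R_\eps(\sigma)\|\leq C_{\sigma,\ell}\big(\omega_K(\eps)+\tau\eps+\eps^\ell\big).$$
\item There exist $\sigma_0,\ldots,\sigma_n\in\Az(N)$ such that, for all small $\eps$,
$$\omega_K(\eps)\leq C\Big(\sum_{j=0}^n\|R_\eps(\sigma_j)\|+\tau\eps\Big).$$
\end{enumerate}
\end{theorem}

In the group case, a smooth diffeomorphism which preserves the filtration, together with its inverse, is of class $\mathcal C^{1,1}_P$ by \cite[Theorem~2.9]{FFF}. Thus Theorem~\ref{thm:inv} contains \cite[Theorem~1.8]{FFF}. It also gives its converse, see Remark~\ref{rem:smooth}.

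The symbol $\Phi^*\sigma$ may be discontinuous in $x$. A stronger condition is therefore needed to preserve the closure of the calculus, or to transport semi-classical measures.

\begin{theorem}\label{thm:meas}
For a change of variables $\Phi:M\to N$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is of class $\mathcal C^1_P$.
\item[(ii)] For every $\sigma\in\Az(N)$ and $\eta>0$ there is $\widetilde\sigma\in\Az(M)$ with $\limsup_{\eps\to0}\|T_\eps(\sigma)-\Op_\eps(\widetilde\sigma)\|\leq\eta$.
\item[(iii)] Whenever $(f_k)$ has a semi-classical measure $\mu$ at some scales $(\eps_k)$, the sequence $(\U^{-1}f_k)$ has a semi-classical measure at these scales, and this measure depends only on $\mu$.
\end{itemize}
In this case, the new measure is $\sigma\mapsto\mu(\Phi^*\sigma)$, where $\mu$ is extended by continuity using \eqref{eq:Schur}.
\end{theorem}

In the stratified case, all these conditions can be read on the Pansu derivative. We set
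$$
\osc(x,\eps)=\eps^{-Q}\Big(\iint_{B(x,\eps)\times B(x,\eps)}\|A_y-A_{y'}\|^2\,dy\,dy'\Big)^{1/2},
$$
and we say that $A$ is \emph{locally VMO} when $\osc(x,\eps)\to0$ locally uniformly in $x$.

\begin{corollary}\label{cor:strat}
Let $M$ and $N$ be stratified, and let $\Phi:M\to N$ be a change of variables. Each invariance property below forces $\Phi$ to be locally bi-Lipschitz. A locally bi-Lipschitz $\Phi$ is admissible, and the following holds, the conditions on $A$ being understood up to a null set.
\begin{enumerate}
\item Property {\rm (i)} of Theorem~\ref{thm:inv} holds if and only if $A$ is locally VMO.
\item The properties of Theorem~\ref{thm:meas} hold if and only if $A$ is continuous.
\item For $0<\alpha\leq1$, property {\rm (i)} of Theorem~\ref{thm:inv} holds with $O(\eps^\alpha)$ if and only if $A$ is locally $\alpha$-H\"older for the distance $d$.
\item In the group case, it holds with $o(\eps)$ if and only if $\Phi$ is the restriction of a graded isomorphism followed by a left translation.
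\end{enumerate}
\end{corollary}

Part (4) shows that, on stratified groups, the remainder $O(\eps)$ of \cite{FFF} is optimal for every non-affine map. This statement is tied to the quantization \eqref{eq:Op}: on $\R^n$, the Weyl quantization gives $O(\eps^2)$ for smooth maps \cite[Chapter~9]{Zw}.

\smallskip

Section~\ref{sec:maps} studies the Taylor remainder. The three theorems are proved in Section~\ref{sec:inv}. Section~\ref{sec:geo} contains the proof of Corollary~\ref{cor:strat} and examples that separate the conditions.

\section{Bi-Lipschitz maps and Pansu differentiability}\label{sec:maps}

Unless stated otherwise, our estimates hold for $x$ in any given compact set, $u,v,z$ in any given bounded set, and $\eps$ small enough. The constants may depend on these sets and on $\Phi$, but not on $x$ or $\eps$. Once $x$ and $\eps$ are fixed, we write $E=E_{x,\eps}$ and $\phi=\Phi_{x,\eps}$, and products are taken in $G_x$ or in $G'_{\Phi(x)}$. We often use that the group laws are Lipschitz for $\|\cdot\|$ on bounded sets.

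\subsection{Rescaled coordinates}

The first lemma is a known form of the nilpotent approximation, see \cite{CP,vEY,FFF2}. We recall a classical proof by a differential equation, as used for instance in \cite{St}.

\begin{lemma}\label{lem:nilp}
Let $X_j^\eps$ be the pull-back of $\eps^{\upsilon_j}X_j$ by $E$. Its coefficients are smooth in $(x,u,\eps)$ up to $\eps=0$, and $X^0_j$ is the left-invariant field of $G_x$ equal to $e_j$ at $0$. Moreover $X_j^\eps=X_j^0+O(\tau\eps)$, the Jacobian of $E$ is $\eps^Q(1+O(\tau\eps))$, and
$$
\Theta_\eps(Eu,Ev)=v^{-1}u+O(\tau\eps).
$$
\end{lemma}

\begin{proof}
On a graded group the identities are exact. In general, let $F(t)$ be the matrix of the differential of $u\mapsto E(tu)$ in the frame $(\eps^{\upsilon_j}X_j)$. Since the derivatives in $t$ and $u$ commute,
$$
F'=I-CF,\qquad F(0)=0,\qquad C_{kj}(t)=\sum_iu_i\,\eps^{\upsilon_i+\upsilon_j-\upsilon_k}c_{ij}^k(E(tu)).
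$$
No negative power of $\eps$ occurs. Hence $F(1)$ is smooth up to $\eps=0$, where it equals the corresponding matrix for $G_x$, of determinant one. The fields $X_j^\eps$ are the columns of $F(1)^{-1}$, and the Jacobian of $E$ is $\eps^Q\det F(1)$. Finally, $\Theta_\eps(Eu,Ev)$ is the vector $z$ for which the time-one flow of $\sum z_jX_j^\eps$ takes $v$ to $u$. At $\eps=0$ this equation reads $vz=u$, and we conclude by the implicit function theorem.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\Phi$ be locally bi-Lipschitz.
\begin{enumerate}
\item We have $Q=Q'$, and $J$ and $1/J$ are locally bounded.
\item If $x_k\to x$ and $\eps_k\to0$, a subsequence of $\Phi_{x_k,\eps_k}$ converges locally uniformly to a homeomorphism $\Psi$ of $\R^n$, and the inverses converge locally uniformly to $\Psi^{-1}$. We have $\Psi(0)=0$ and $|\Psi(v)^{-1}\Psi(u)|\asymp|v^{-1}u|$.
\item If $\Phi$ is admissible, then $A_x$ is invertible, $A_x$ and $A_x^{-1}$ are locally bounded, and $J=|\det A|$ almost everywhere. In particular, $M$ and $N$ have the same weights.
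\end{enumerate}
Furthermore, every map of class $\mathcal C^1_P$ is admissible.
\end{lemma}

\begin{proof}
(1) By \eqref{eq:NSW}, $M$ has Hausdorff dimension $Q$, and $\vol$ is locally comparable to the Hausdorff measure of this dimension. The same holds on $N$ with $Q'$, and the claim follows.

(2) By \eqref{eq:NSW}, the maps $\phi_k=\Phi_{x_k,\eps_k}$ are uniformly bounded on bounded sets. Lemma~\ref{lem:nilp}, applied on $M$ and on $N$, gives
$$
|\phi_k(v)^{-1}\phi_k(u)+o(1)|\asymp|v^{-1}u+o(1)|
$$
uniformly on bounded sets. The $\phi_k$ are thus equicontinuous on bounded sets. So are their inverses, which are rescalings of $\Phi^{-1}$. We apply the Arzel\`a--Ascoli theorem to both sequences.

(3) The bounds follow from (2). Let $\Omega$ be the unit cube. At a point of Pansu differentiability,
$$
\frac{\vol\,\Phi(E\Omega)}{\vol\,E\Omega}=(1+o(1))\frac{\vol\,\phi(\Omega)}{\vol\,\Omega}\longrightarrow|\det A_x|,
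$$
because $\phi\to A_x$ and $\phi^{-1}\to A_x^{-1}$ locally uniformly. At a Lebesgue point of $J$, the left-hand side tends to $J(x)$.

Finally, if $\Phi$ is of class $\mathcal C^1_P$, then $A$ is continuous and invertible, so $|\phi(u)|\asymp1$ for $|u|=1$. By \eqref{eq:NSW}, this means that $d'(\Phi(x),\Phi(y))\asymp d(x,y)$ for $y$ close to $x$.
\end{proof}

\subsection{The mean Taylor remainder}

In the rest of this section, $\Phi$ is admissible and $a(u)=A_{Eu}$. The definition of $\rho_\eps$ gives
\begin{gather}
\rho_{\lambda\eps}\leq\lambda^{-1}\rho_\eps\quad\mbox{and}\quad \rho_\eps\leq\lambda^{\upsilon_n}\rho_{\lambda\eps}\qquad(\lambda\geq1),\label{eq:scale}\\
\rho_\eps(x,Eu)=\|\Phi_{x,\eps}(u)-A_xu\|.\label{eq:centre}
\end{gather}
By Lemma~\ref{lem:nilp},
\begin{equation}\label{eq:rho}
\rho_\eps(Eu,Ev)=\|\phi(v)^{-1}\phi(u)-a(u)(v^{-1}u)\|+O(\tau\eps).
\end{equation}
The map $a(u)$ is a morphism between the osculating groups at $Eu$ and $\Phi(Eu)$. Their laws differ by $O(\tau\eps)$ from those at $x$ and $\Phi(x)$. Therefore
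\begin{equation}\label{eq:morph}
a(u)(vz)=(a(u)v)(a(u)z)+O(\tau\eps).
\end{equation}

\begin{lemma}\label{lem:beta}
We have
$$
\osc(x,\eps)\lesssim\beta(x,\eps)+\tau\eps\qquad\mbox{and}\qquad
\beta(x,2\eps)\lesssim\sup_{y\in B(x,C\eps)}\beta(y,\eps)+\tau\eps .
$$
\end{lemma}

\begin{proof}
We introduce the Taylor polynomials $P_u(v)=\phi(u)\cdot a(u)(u^{-1}v)$. They belong to a fixed finite-dimensional space $\mathcal P$ of polynomial maps, on which we choose a norm. Inversion is $z\mapsto-z$, and translations are bi-Lipschitz on bounded sets. Hence
\begin{equation}\label{eq:Pu}
\|\phi(v)-P_u(v)\|\asymp\|\phi(v)^{-1}\phi(u)-a(u)(v^{-1}u)\|.
\end{equation}

The set $S=E^{-1}B(x,\eps)$ is uniformly bounded and contains a fixed Euclidean ball $S_0$. By \eqref{eq:morph}, $a(u)v=P_u(0)^{-1}P_u(v)+O(\tau\eps)$. As all norms on $\mathcal P$ are equivalent,
$$
\|a(u)-a(u')\|\lesssim\|P_u-P_{u'}\|_{\mathcal P}+\tau\eps\lesssim\|\phi-P_u\|_{L^2(S_0)}+\|\phi-P_{u'}\|_{L^2(S_0)}+\tau\eps .
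$$
We take the $L^2$ norm over $(u,u')\in S\times S$ and use \eqref{eq:Pu} and \eqref{eq:rho}. This gives the first estimate.

For the second one, choose a fixed closed cube $\Omega$ with $B(x,2\eps)\subset E\Omega$. Cover it by finitely many open Euclidean balls $S_i$ with centres $u_i\in\Omega$. By Lemma~\ref{lem:nilp} and \eqref{eq:NSW}, we can take these balls independent of $(x,\eps)$ and so small that $ES_i\subset B(Eu_i,\eps)$. Set $\gamma=\max_i\beta(Eu_i,\eps)+\tau\eps$. Then
$$
\int_{S_i}\|\phi-P_u\|^2_{L^2(S_i)}du\lesssim\gamma^2.
$$
Let $P^i\in\mathcal P$ be the mean of $P_u$ over $u\in S_i$. Jensen's inequality and the equivalence of norms give
$$
\|\phi-P^i\|_{L^2(S_i)}\lesssim\gamma,\qquad\int_{S_i}\|P_u-P^i\|_{\mathcal P}^2\,du\lesssim\gamma^2 .
$$
If $S_i$ meets $S_j$, the first bound, restricted to $S_i\cap S_j$, yields $\|P^i-P^j\|_{\mathcal P}\lesssim\gamma$. Since $\Omega$ is connected, this holds for all $i,j$. Thus $\int_{S_i}\|\phi-P_u\|^2_{L^2(S_j)}du\lesssim\gamma^2$ for all $i,j$. We sum over $i,j$ and use \eqref{eq:Pu}, \eqref{eq:rho} and $\rho_{2\eps}\leq\rho_\eps$.
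\end{proof}

\subsection{From mean estimates to uniform estimates}

We now adapt Campanato's argument \cite{Ca}.

\begin{proposition}\label{prop:Camp}
Let $\Phi$ be admissible and let $\alpha$ be as in Theorem~\ref{thm:inv}. Then $\Phi$ is of class $\mathcal C^{1,\alpha}_P$ if and only if $\omega_K(\eps)=O(\eps^\alpha)$ for every compact set $K$.
\end{proposition}

\begin{proof}
The direct implication follows from \eqref{eq:centre}. Conversely, assume that $\omega_K(\eps)=O(\eps^\alpha)$ for every $K$. As $\tau\eps\leq\eps^\alpha$, Lemma~\ref{lem:beta} gives $\osc(x,\eps)\lesssim\eps^\alpha$.

The means of $A$ over $B(x,\eps)$ and over a ball of comparable radius contained in it differ by $O(\osc(x,\eps))$. By telescoping, the means over $B(x,\eps)$ have a limit $\bar A_x$ at every $x$, and
\begin{equation}\label{eq:tele}
\|\bar A_x-\bar A_y\|\lesssim\sum_{m\geq0}\big(\osc(x,2^{-m}r)+\osc(y,2^{-m}r)\big),\qquad r=2d(x,y).
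\end{equation}
So $\bar A$ is locally $\alpha$-H\"older, and it equals $A$ almost everywhere. By continuity and Lemma~\ref{lem:tangent}, every $\bar A_x$ is a graded isomorphism from $G_x$ onto $G'_{\Phi(x)}$. We now define $\rho_\eps$ and $a$ with $\bar A$. This does not change $\beta$, and \eqref{eq:scale}--\eqref{eq:morph} hold everywhere.

By \eqref{eq:morph} and the H\"older bound,
$$
a(u)(v^{-1}u)=a(z)(v^{-1}z)\cdot a(u)(z^{-1}u)+O(\eps^\alpha).
$$
We compare this with $\phi(v)^{-1}\phi(u)=\phi(v)^{-1}\phi(z)\cdot\phi(z)^{-1}\phi(u)$ and use \eqref{eq:rho}. Doing so twice, we find that four points of $B(x,2\eps)$ satisfy
\begin{equation}\label{eq:tri}
\rho_\eps(x,y)\leq C_1\big(\rho_\eps(x,x')+\rho_\eps(x',y')+\rho_\eps(y',y)+\eps^\alpha\big).
\end{equation}

Fix $K$ and $r_0>0$ such that $\{d(\cdot,K)\leq r_0\}$ is compact, and let $C_1\geq1$ correspond to this set. Put $\theta=1/(4C_1)$ and
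$$
s(\eps)=\sup\{\rho_\eps(x,y):\ d(x,y)\leq\eps,\ d(x,K)\leq r_0-4\eps\}.
$$
The function $s$ is bounded, since $\Phi$ is locally bi-Lipschitz. Let $(x,y)$ be as in this supremum. Since $\beta(x,2\eps)\lesssim\eps^\alpha$, there exist $x'\in B(x,\theta\eps)$ and $y'\in B(y,\theta\eps)$ with $\rho_\eps(x',y')\leq C_\theta\eps^\alpha$. The pairs $(x,x')$ and $(y',y)$ occur in the supremum $s(\theta\eps)$, and $\rho_\eps\leq\theta\rho_{\theta\eps}$ by \eqref{eq:scale}. Hence \eqref{eq:tri} gives
$$
s(\eps)\leq\tfrac12s(\theta\eps)+C\eps^\alpha .
$$
By iteration, $s(\eps)\leq2C\eps^\alpha$. With \eqref{eq:scale} and \eqref{eq:centre}, we obtain $\|\Phi_{x,\eps}(u)-\bar A_xu\|\lesssim\eps^\alpha$ for $x\in K$ and $u$ bounded.
\end{proof}

\section{Invariance of the semi-classical calculus}\label{sec:inv}

We set $w=J^{1/2}$. If $\sigma\in\Az(N)$ has convolution kernel $\kappa$, the integral kernel of $T_\eps(\sigma)$ is
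\begin{equation}\label{eq:kernelT}
\eps^{-Q'}w(x)w(y)\,\kappa_{\Phi(x)}\big(\Theta'_\eps(\Phi(x),\Phi(y))\big)\,\chi'(\Phi(x),\Phi(y)).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rem}}

Let $\eps^{-Q}q_\eps(x,y)$ be the integral kernel of $R_\eps(\sigma)$. By Lemma~\ref{lem:tangent}, we have near the diagonal
\begin{equation}\label{eq:q}
q_\eps(x,y)=w(x)\big(w(y)\kappa_{\Phi(x)}(z)-w(x)\kappa_{\Phi(x)}(z')\big),
\end{equation}
where
$$
z=\Theta'_\eps(\Phi(x),\Phi(y)),\qquad z'=A_x\Theta_\eps(x,y),\qquad\|z-z'\|=\rho_\eps(x,y).
$$
The same lemma gives $w\asymp1$ and $|w(x)-w(y)|\lesssim\|A_x-A_y\|$.

\begin{proof}[Proof of Part (1)]
The function $q_\eps$ has a fixed compact support, and it vanishes unless $x$ lies in a compact subset $K_0$ of the interior of $K$. Fix a small $r_0>0$. Where $d(x,y)\geq r_0/2$, the decay of $\kappa$ gives $q_\eps=O(\eps^\infty)$. The rest of $K_0\times M$ is covered by the sets
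$$
D_0=\{x\in K_0,\ d(x,y)<\eps\},\qquad D_m=\{x\in K_0,\ 2^{m-1}\eps\leq d(x,y)<2^m\eps\},
$$
where $m\geq1$ and $2^m\eps\leq r_0$.

On $D_m$ with $m\geq1$, we have $|z|\asymp|z'|\asymp2^m$. Hence, for all $m\geq0$ and every $p$,
$$
|\kappa_{\Phi(x)}(z)|\leq C_p2^{-mp},\qquad|\kappa_{\Phi(x)}(z)-\kappa_{\Phi(x)}(z')|\leq C_p2^{-mp}\|z-z'\| .
$$
For the second bound, use the decay of $\kappa$ if $\|z-z'\|\geq1$, and the mean value theorem otherwise. Put $r=2^{m+1}\eps$. Since $p$ is arbitrary, \eqref{eq:q} and \eqref{eq:scale} give
$$
|q_\eps(x,y)|\leq C_p2^{-mp}\big(\rho_r(x,y)+\|A_x-A_y\|\big)\qquad\mbox{on }D_m.
$$

Let $(x_i)$ be a maximal $r/2$-separated subset of $K_0$ and let $B_i=B(x_i,r)$. The sets $B_i\times B_i$ cover $D_m$, and the $B_i$ have bounded overlap by \eqref{eq:NSW}. We apply the Cauchy--Schwarz inequality on each $B_i\times B_i$, and then to the sum over $i$. The operator with kernel $\eps^{-Q}q_\eps1_{D_m}$ thus has norm at most
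$$
C_p2^{-mp}2^{mQ}\max_i\big(\beta(x_i,r)+\osc(x_i,r)\big).
$$
We use the first estimate of Lemma~\ref{lem:beta} once, and the second one $m+1$ times. The points involved stay within distance $Cr_0$ of $K_0$, hence in $K$ if $r_0$ is small. The maximum above is therefore at most $C_2^{m+1}(\omega_K(\eps)+\tau\eps)$, with $C_2$ independent of $p$. We choose $p$ large and sum over $m$.
\end{proof}

\begin{proof}[Proof of Part (2)]
We choose symbols for which the remainder has essentially bounded rank on each ball of radius $\eps$. Let $x_0\in K$ and $B=B(x_0,\eps)$. On $B\times B$, the vectors $z$ and $z'$ stay in a bounded set independent of $x_0$ and $\eps$. Take $\zeta\in\mathcal C_c^\infty(\R^n)$ equal to $1$ on this set, and $\psi\in\mathcal C_c^\infty(N)$ equal to $1$ near $\Phi(K)$. Let $\sigma_0$ have convolution kernel $\psi(y)\zeta(z)$ and, for $j\geq 1$, let $\sigma_j$ have convolution kernel $\psi(y)\zeta(z)z_j$. On $B\times B$, the corresponding functions \eqref{eq:q} are
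$$
q^0=w(x)(w(y)-w(x)),\qquad q^j=w(x)(w(y)z_j-w(x)z'_j).
$$
They satisfy $q^j-z'_jq^0=w(x)w(y)(z_j-z_j')$. So $\rho_\eps\lesssim\sum_{j=0}^n|q^j|$ on $B\times B$, and
\begin{equation}\label{eq:HS}
\beta(x_0,\eps)\lesssim\sum_{j=0}^n\|1_BR_\eps(\sigma_j)1_B\|_{HS}.
\end{equation}

We use the rescaled coordinates centred at $x_0$, with $x=Eu$ and $y=Ev$. By Lemma~\ref{lem:nilp},
$$
z=\phi(v)^{-1}\phi(u)+O(\tau\eps),\qquad z'=a(u)(v^{-1}u)+O(\tau\eps).
$$
The group laws are polynomial. Up to $O(\tau\eps)$, each $q^j$ is therefore a sum of at most $\nu$ products of a function of $x$ by a function of $y$, where $\nu$ depends only on the weights. Thus $1_BR_\eps(\sigma_j)1_B$ is within $O(\tau\eps)$, in Hilbert--Schmidt norm, of an operator of rank at most $\nu$. It follows that
$$
\|1_BR_\eps(\sigma_j)1_B\|_{HS}\leq\sqrt\nu\,\|R_\eps(\sigma_j)\|+C\tau\eps .
$$
We insert this in \eqref{eq:HS} and take the supremum over $x_0\in K$.
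\end{proof}

\subsection{Invariance forces the bi-Lipschitz property}

\begin{definition}
A bounded family $(T_\eps)$ in $\mathcal L(L^2(M))$ is \emph{localised} when the following holds for all $\eps_k\to0$, all measurable sets $F_k,F'_k$, and all bounded sequences $f_k\in L^2(F_k)$ and $g_k\in L^2(F'_k)$:
\begin{itemize}
\item[(L1)] if $d(F_k,F'_k)/\eps_k\to\infty$, then $(T_{\eps_k}f_k,g_k)\to0$;
\item[(L2)] if $\eps_k^{-Q}\vol\,F_k\to0$, then $(T_{\eps_k}f_k,f_k)\to0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:loc}
For $\widetilde\sigma\in\Am(M)$, the family $\Op_\eps(\widetilde\sigma)$ is localised.
\end{lemma}

\begin{proof}
Both properties pass to uniform limits. By \eqref{eq:Schur}, we may thus restrict the convolution kernel to $\{|z|\leq R,\ \Lambda(z)\leq R\}$. The integral kernel is then bounded by $R\eps^{-Q}$ and vanishes for $d(x,y)>CR\eps$. This gives (L2) and (L1).
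\end{proof}

The next proof uses medians in the manner of Str\"omberg \cite{Str}.

\begin{proposition}\label{prop:Lip}
Let $\Phi$ be a change of variables such that $T_\eps(\sigma)$ is localised for every $\sigma\in\Az(N)$. Then $\Phi$ is locally bi-Lipschitz.
\end{proposition}

\begin{proof}
Let $K\subset M$ be compact and let $K'$ be a compact neighbourhood of $\Phi(K)$. We take a convolution kernel equal to $1$ for $y$ near $K'$ and $z$ in a large ball. For the corresponding $\sigma$, the integral kernel of $\Op_\eps(\sigma)$ equals $\eps^{-Q'}$ on $B\times B$, for every ball $B=B'(y,\eps)$ with $y\in K'$ and $\eps$ small.

Let $F_1,F_2\subset B$ have positive measure. The unit vectors $f_i=(\vol\,F_i)^{-1/2}\,\U1_{F_i}$ vanish outside $\Phi^{-1}F_i$, and
$$
(T_\eps(\sigma)f_1,f_2)=\eps^{-Q'}(\vol\,F_1)^{1/2}(\vol\,F_2)^{1/2}.
$$
Arguing by contradiction from (L1), we find for each $\eta>0$ a number $R$ such that, for all $y\in K'$ and all small $\eps$,
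\begin{equation}\label{eq:conc}
\vol\,F_1,\ \vol\,F_2\geq\eta\,\vol\,B\quad\Longrightarrow\quad d(\Phi^{-1}F_1,\Phi^{-1}F_2)<R\eps .
\end{equation}
In the same way, (L2) with $F_1=F_2=B$ gives $c>0$ such that
\begin{equation}\label{eq:vol}
\vol\,\Phi^{-1}B'(y,\eps)\geq c\,\eps^Q .
\end{equation}

We first show that $\Phi^{-1}$ is Lipschitz on $K'$. For $x_0\in M$, let $h=d(\Phi^{-1}(\cdot),x_0)$ and let $m(y,\eps)$ be a median of $h$ on $B'(y,\eps)$. Take $\eta\leq1/2$. We apply \eqref{eq:conc} to the subsets $\{h\leq m\}$ and $\{h\geq m+R\eps\}$ of this ball, and then to $\{h\geq m\}$ and $\{h\leq m-R\eps\}$. We find that $|h-m(y,\eps)|<R\eps$ on $B'(y,\eps)$, outside a subset of relative measure less than $2\eta$.

Let $y,y'\in K'$ with $d'(y,y')\leq\eps/2$. By \eqref{eq:NSW}, we can fix $\eta$ so small that the exceptional subsets of $B'(y,\eps)$ and $B'(y',\eps/2)$ never cover the latter ball. Then
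$$
|m(y,\eps)-m(y',\eps/2)|\leq2R\eps .
$$
Taking $y'=y$, telescoping and using the continuity of $h$, we get $|h(y)-m(y,\eps)|\leq4R\eps$. With $\eps=2d'(y,y')$, these two estimates give $|h(y)-h(y')|\leq16R\,d'(y,y')$. Neither $R$ nor the range of $\eps$ depends on $x_0$. Choosing $x_0=\Phi^{-1}(y')$, we obtain for nearby points of $K'$
$$
d(\Phi^{-1}(y),\Phi^{-1}(y'))\leq16R\,d'(y,y').
$$

We turn to $\Phi$. Let $x\in K$, and let $r$ be so small that the $r$-neighbourhood of $\Phi(B(x,r))$ lies in $K'$. Suppose that $\Phi(B(x,r))$ contains a point at distance at least $2pr$ from $\Phi(x)$, with $p$ an integer. Being connected, it contains points $y_0,\ldots,y_p$ with $d'(y_i,\Phi(x))=2ir$. The sets $\Phi^{-1}B'(y_i,r)$ are disjoint and contained in $B(x,(1+16R)r)$. By \eqref{eq:vol} and \eqref{eq:NSW}, $p$ is bounded independently of $x$ and $r$. Hence $\Phi$ is Lipschitz on $K$.
\end{proof}

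\subsection{Invariance forces Pansu differentiability}

In this paragraph, $\Phi$ is locally bi-Lipschitz. Given $x_k\to x$ and $\eps_k\to0$, we set $E_k=E_{x_k,\eps_k}$. With $f\in\mathcal C_c(\R^n)$ we associate the wave packets
$$
W_kf=\eps_k^{-Q/2}f\circ E_k^{-1}.
$$
They are defined for large $k$ and bounded in $L^2(M)$.

\begin{lemma}\label{lem:blow}
Let $f,g\in\mathcal C_c(\R^n)$.
\begin{enumerate}
\item Let $\widetilde\sigma\in\Am(M)$ have convolution kernel $\widetilde\kappa$. Assume either that $\widetilde\sigma\in\Az(M)$, or that $x_k=x$ is a Lebesgue point of the map $y\mapsto\widetilde\kappa_y\in L^1(\R^n)$. Then
$$
(\Op_{\eps_k}(\widetilde\sigma)W_kf,W_kg)\longrightarrow\iint\widetilde\kappa_x(v^{-1}u)f(v)\overline{g(u)}\,du\,dv .
$$
\item Along a subsequence, $\Phi_{x_k,\eps_k}\to\Psi$ as in Lemma~\ref{lem:tangent}, and $w\circ E_k$ converges weakly-$*$ in $L^\infty_{loc}$ to a function $w_\infty\asymp1$. Along such a subsequence, for every $\sigma\in\Az(N)$,
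$$
(T_{\eps_k}(\sigma)W_kf,W_kg)\longrightarrow\iint w_\infty(u)w_\infty(v)\,\kappa_{\Phi(x)}(\Psi(v)^{-1}\Psi(u))f(v)\overline{g(u)}\,du\,dv .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The scalar product is an integral in two points $y,y'$. We substitute $y=E_ku$ and $y'=E_{y,\eps_k}(-z)$. By Lemma~\ref{lem:nilp}, it becomes $\iint\widetilde\kappa_{E_ku}(z)H_k(u,z)\,du\,dz$, where the $H_k$ are supported in a fixed compact set and converge uniformly to $f(uz^{-1})\overline{g(u)}$. Under either assumption, $\widetilde\kappa_{E_ku}(z)\to\widetilde\kappa_x(z)$ in $L^1_{loc}(du\,dz)$.

(2) The subsequence exists by Lemma~\ref{lem:tangent}. We write \eqref{eq:kernelT} at the points $E_ku$ and $E_kv$. The product $w(E_ku)w(E_kv)$ converges weakly-$*$ to $w_\infty(u)w_\infty(v)$, as one sees by testing on tensor products. All the other factors converge uniformly by Lemma~\ref{lem:nilp}.
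\end{proof}

Given $\psi\in\mathcal C_c^\infty(N)$, we denote by $\gamma_0,\gamma_1,\ldots,\gamma_n\in\Az(N)$ the symbols with convolution kernels $\psi(y)e^{-\|z\|^2}$ and $\psi(y)z_je^{-\|z\|^2}$, $1\leq j\leq n$.

\begin{proposition}\label{prop:rigid}
Let $x_k\to x$, $\eps_k\to0$ and $\psi(\Phi(x))=1$. Assume that the limits
$$
\mathfrak b_j(f,g)=\lim_k\,(T_{\eps_k}(\gamma_j)W_kf,W_kg),\qquad 0\leq j\leq n,\quad f,g\in\mathcal C_c(\R^n),
$$
exist and are invariant under simultaneous left translations of $f$ and $g$ in $G_x$. Then $\Phi_{x_k,\eps_k}$ converges locally uniformly to a group isomorphism $G_x\to G'_{\Phi(x)}$, which is determined by the forms $\mathfrak b_j$.
\end{proposition}

\begin{proof}
From any subsequence, extract a further one as in Lemma~\ref{lem:blow}~(2). That lemma gives the integral kernel $K_j$ of $\mathfrak b_j$. We see that $K_0>0$ and
$$
\big(\Psi(v)^{-1}\Psi(u)\big)_j=K_j(u,v)/K_0(u,v)\qquad\mbox{almost everywhere}.
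$$
The continuous function $\Psi(v)^{-1}\Psi(u)$ is therefore determined by the $\mathfrak b_j$, and it is invariant under $(u,v)\mapsto(zu,zv)$. Recall that $\Psi(0)=0$. Taking $v=0$ shows that $\Psi$ is determined by the $\mathfrak b_j$, so the whole sequence converges. Taking $z=v^{-1}$ gives $\Psi(v)^{-1}\Psi(u)=\Psi(v^{-1}u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}

By Theorem~\ref{thm:rem}~(1), property (ii) implies (i) with $\widetilde\sigma=\Phi^*\sigma$.

Assume (i). By Lemma~\ref{lem:loc} and Proposition~\ref{prop:Lip}, $\Phi$ is locally bi-Lipschitz. Let $K$ be compact, let $\psi=1$ on $\Phi(K)$, and let $\widetilde\gamma_j$ be the symbols that (i) associates with the $\gamma_j$. The measure on $M$ is locally doubling, so Lebesgue's theorem holds for Bochner integrable functions. Thus almost every $x\in K$ is a Lebesgue point of the convolution kernels of $\widetilde\gamma_0,\ldots,\widetilde\gamma_n$.

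At such a point, take $x_k=x$ and any sequence $\eps_k\to0$. By (i) and Lemma~\ref{lem:blow}~(1), the forms $\mathfrak b_j$ exist, are left-invariant, and do not depend on $(\eps_k)$. By Proposition~\ref{prop:rigid}, $\Phi$ is Pansu differentiable at $x$. So $\Phi$ is admissible.

Now let $\sigma$ and $\widetilde\sigma$ be as in (i). Let $x$ be a point of Pansu differentiability which is a Lebesgue point of $w$ and of $\widetilde\kappa$. Lemma~\ref{lem:blow} applies with $x_k=x$, $\Psi=A_x$ and $w_\infty=w(x)$. Comparing its two limits gives
$$
\widetilde\kappa_x(z)=J(x)\,\kappa_{\Phi(x)}(A_xz)\qquad\mbox{for almost every }z.
$$
Hence $\widetilde\sigma=\Phi^*\sigma$ almost everywhere, and the error in (i) is $R_\eps(\sigma)$. Theorem~\ref{thm:rem}~(2) then gives $\omega_K(\eps)\to0$, which proves (ii).

Finally, $\tau\eps\leq\eps^\alpha$. By the above and Theorem~\ref{thm:rem}, (i) holds with $O(\eps^\alpha)$ if and only if $\Phi$ is admissible and $\omega_K(\eps)=O(\eps^\alpha)$ for all $K$. We conclude with Proposition~\ref{prop:Camp} and the last assertion of Lemma~\ref{lem:tangent}.
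\qed

\subsection{Proof of Theorem~\ref{thm:meas}}

Assume (i). Then $\Phi$ is admissible and $\omega_K(\eps)\to0$ by \eqref{eq:centre}, so $\|R_\eps(\sigma)\|\to0$. The convolution kernel of $\Phi^*\sigma$ is continuous, compactly supported in $x$ and uniformly rapidly decreasing in $z$. By truncation and mollification, it is a limit for the norm $\int\sup_x|\cdot|\,dz$ of test functions with spatial supports in a fixed compact set. With \eqref{eq:Schur}, this proves (ii) and the formula for the new measure.

Assume (ii), and let $(f_k)$ have measure $\mu$. The limit points of $(T_{\eps_k}(\sigma)f_k,f_k)$ are within $\eta\sup_k\|f_k\|^2$ of $\mu(\widetilde\sigma)$. Letting $\eta\to0$ proves (iii).

Assume (iii). We first check that $T_\eps(\sigma)$ is localised. A sequence as in (L2) has measure zero by Lemma~\ref{lem:loc}, as does the zero sequence. So (iii) gives (L2). Let now $f_k,g_k$ be as in (L1). It suffices to argue along subsequences on which they have measures $\mu_1$ and $\mu_2$. By Lemma~\ref{lem:loc}, the four sequences $h_k^m=f_k+i^mg_k$, $0\leq m\leq3$, all have measure $\mu_1+\mu_2$. By (iii), the four numbers $(T_{\eps_k}(\sigma)h^m_k,h_k^m)$ have the same limit, so
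$$
4\,(T_{\eps_k}(\sigma)f_k,g_k)=\sum_{m=0}^3i^m\,(T_{\eps_k}(\sigma)h^m_k,h_k^m)\longrightarrow0 .
$$
By Proposition~\ref{prop:Lip}, $\Phi$ is locally bi-Lipschitz.

Let $x_k\to x$ and $\eps_k\to0$ be arbitrary. By Lemma~\ref{lem:blow}~(1), the sequence $(W_kf)$ has a measure which depends only on $x$ and $f$, and which does not change when $f$ is translated on the left. By (iii) and polarisation, the forms $\mathfrak b_j$ of Proposition~\ref{prop:rigid} exist, are left-invariant, and do not depend on the sequences. So there is an isomorphism $A_x$ such that
\begin{equation}\label{eq:contconv}
\Phi_{x_k,\eps_k}\longrightarrow A_x\quad\mbox{locally uniformly, whenever } x_k\to x\mbox{ and }\eps_k\to0.
\end{equation}
In particular, $\Phi$ is Pansu differentiable everywhere. Given $x_k\to x$, choose $\eps_k\leq1/k$ such that $\Phi_{x_k,\eps_k}$ is within $1/k$ of $A_{x_k}$ on the unit ball. Then \eqref{eq:contconv} gives $A_{x_k}\to A_x$, so $A$ is continuous. By compactness, \eqref{eq:contconv} now shows that $\Phi_{x,\eps}(u)-A_xu\to0$ locally uniformly in $(x,u)$. This is (i).
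\qed

\section{Geometric meaning of the conditions}\label{sec:geo}

\subsection{Horizontal derivatives}

In this paragraph, $M$ and $N$ are stratified, $\Phi$ is locally bi-Lipschitz, and the indices $j,l$ refer to fields of weight one. The image of an integral curve of $X_j$ is locally Lipschitz for $d'$. It is thus an absolutely continuous horizontal curve with locally bounded speed. By Fubini's theorem, there is a locally bounded measurable matrix $b$ such that $X_j\Phi=\sum_lb_{lj}X'_l(\Phi)$, almost everywhere and in the sense of distributions. In rescaled coordinates, this reads
\begin{equation}\label{eq:contact}
X_j^\eps\phi(u)=\sum_lb_{lj}(Eu)\,X_l'^{\,\eps}(\phi(u)).
\end{equation}

The first assertion below is the theorem of Pansu \cite{Pa}, extended to manifolds by Margulis and Mostow \cite{MM}. We include a proof in our coordinates because it also gives the second assertion.

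\begin{lemma}\label{lem:Pansu}
The map $\Phi$ is admissible, and $b$ is almost everywhere the block of weight one of $A$. If $b$ agrees almost everywhere with a continuous function, then $\Phi$ is of class $\mathcal C_P^1$.
\end{lemma}

\begin{proof}
Let $x_k\to x$ and $\eps_k\to0$ be such that $b\circ E_k\to b(x)$ in $L^1_{loc}$, and let $\Psi$ be a limit as in Lemma~\ref{lem:tangent}. By Lemma~\ref{lem:nilp}, we can pass to the limit in \eqref{eq:contact} in the sense of distributions. This gives $X_j^0\Psi=\sum_lb_{lj}(x)X_l'^{\,0}(\Psi)$. Since $\Psi$ is continuous, the equation holds along every integral curve of $X^0_j$. Hence
$$
\Psi(u\cdot te_j)=\Psi(u)\cdot\big(t\,b(x)e_j\big),\qquad u\in\R^n,\ t\in\R.
$$
The elements $te_j$ generate $G_x$. So $\Psi$ is a morphism, and it is determined by its block of weight one, which is $b(x)$.

This applies with $x_k=x$ at every Lebesgue point of $b$, which proves the first assertion. If $b$ is continuous, it applies to all sequences. We then have \eqref{eq:contconv}, and we conclude as in the proof of Theorem~\ref{thm:meas}.
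\end{proof}

\begin{lemma}\label{lem:Poinc}
We have $\beta(x,\eps)\lesssim\osc(x,\eps)+\tau\eps$.
\end{lemma}

\begin{proof}
Jerison's Poincar\'e inequality \cite{Je} states that
$$
\inf_c\|f-c\|_{L^2(B(x,\eps))}\leq C\eps\sum_j\|X_jf\|_{L^2(B(x,\eps))}
$$
for $x$ in a compact set and $\eps$ small. By Friedrichs' mollification, it holds for continuous $f$ with locally bounded distributional derivatives $X_jf$. With $S=E^{-1}B(x,\eps)$, it gives
\begin{equation}\label{eq:Jer}
\|f\|_{L^2(S)}\lesssim\sum_j\|X_j^\eps f\|_{L^2(S)}\qquad\mbox{whenever }\int_Sf\,du=0.
\end{equation}

Choose $u_0\in S$ such that $L=a(u_0)$ satisfies $\|a-L\|_{L^2(S)}\lesssim\osc(x,\eps)$. Consider $P(u)=h\cdot Lu$ with $h\in G'_{\Phi(x)}$. The component of weight $i$ of $P(u)$ is that of $h$, plus a function of $u$ and of the components of $h$ of lower weight. We can therefore choose $h$, weight by weight, so that $\int_S(\phi-P)\,du=0$. This $h$ is uniformly bounded.

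By \eqref{eq:morph}, the polynomial $P(uz)-P(u)\cdot Lz$, which has bounded degree, is $O(\tau\eps)$ on bounded sets. Differentiating it at $z=0$ gives $X_j^0P=\sum_lL_{lj}X_l'^{\,0}(P)+O(\tau\eps)$. With \eqref{eq:contact} and Lemmas~\ref{lem:nilp} and~\ref{lem:Pansu}, we obtain
$$
X_j^\eps(\phi-P)=\sum_l(a_{lj}-L_{lj})X_l'^{\,0}(\phi)+\sum_lL_{lj}\big(X_l'^{\,0}(\phi)-X_l'^{\,0}(P)\big)+O(\tau\eps).
$$
The component of weight $i$ of $X_l'^{\,0}(z)$ is a polynomial in the components of $z$ of weight less than $i$. We apply \eqref{eq:Jer} to the components of $\phi-P$ in order of increasing weight, and find
$$
\|\phi-P\|_{L^2(S)}\lesssim\osc(x,\eps)+\tau\eps.
$$
Finally, $P(v)^{-1}P(u)=L(v^{-1}u)+O(\tau\eps)$. So \eqref{eq:rho} gives
$$
\rho_\eps(Eu,Ev)\lesssim\|\phi(u)-P(u)\|+\|\phi(v)-P(v)\|+\|a(u)-L\|+\tau\eps,
$$
and we take the $L^2$ norm over $S\times S$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:strat}}

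The bi-Lipschitz property is necessary by Theorems~\ref{thm:inv} and~\ref{thm:meas}, and it implies admissibility by Lemma~\ref{lem:Pansu}. Lemmas~\ref{lem:beta} and~\ref{lem:Poinc} give
\begin{equation}\label{eq:equiv}
\beta(x,\eps)+\tau\eps\asymp\osc(x,\eps)+\tau\eps .
\end{equation}
Part (1) follows from \eqref{eq:equiv} and Theorem~\ref{thm:inv}. Part (2) follows from Lemma~\ref{lem:Pansu}, since a map of class $\mathcal C^1_P$ has a continuous Pansu derivative. By \eqref{eq:tele}, $A$ is locally $\alpha$-H\"older if and only if $\osc(x,\eps)=O(\eps^\alpha)$ locally uniformly. Part (3) thus follows from \eqref{eq:equiv}, Proposition~\ref{prop:Camp} and Theorem~\ref{thm:inv}.

In Part (4) we have $\tau=0$. If the remainder is $o(\eps)$ for every symbol, then $\osc(x,\eps)=o(\eps)$ locally uniformly, by Theorem~\ref{thm:rem}~(2) and \eqref{eq:equiv}. By \eqref{eq:tele}, $\|\bar A_x-\bar A_y\|=o(d(x,y))$. So $\bar A$ is constant along horizontal curves, hence equal to a constant $L$ on the connected set $M$. Then $\beta=0$ by \eqref{eq:equiv}, which means that $\Phi(y)^{-1}\Phi(x)=L(y^{-1}x)$ near the diagonal. Thus $\Phi(x)(Lx)^{-1}$ is constant. Conversely, $\omega_K=0$ for such a map, and Theorem~\ref{thm:rem}~(1) gives a remainder $O(\eps^\infty)$.
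\qed

\subsection{Examples}

\begin{example}
Consider the Heisenberg group with horizontal fields $X_1=\partial_p+q\partial_t$ and $X_2=\partial_q$. For $f\in \mathcal C^{1,1}_{loc}(\R)$, set
$$
\Phi(p,q,t)=(p,\ q+f'(p),\ t+f(p)).
$$
This map sends horizontal curves to horizontal curves with locally bounded distortion, and its inverse corresponds to $-f$. It is therefore locally bi-Lipschitz. Its Pansu derivative is $z\mapsto(z_1,z_2+f''(p)z_1,z_3)$. Corollary~\ref{cor:strat} gives the following.
\begin{itemize}
\item If $f''(p)={\rm sgn}\,p$, the calculus is not invariant, even with measurable symbols.
\item If $f''(p)=\sin\log\log(e+1/|p|)$, which is VMO and discontinuous, then $\|R_\eps(\sigma)\|\to0$ for every $\sigma$. However, the semi-classical measure of $(\U^{-1}f_k)$ is not determined by that of $(f_k)$.
\item If $f''(p)=|p|^\alpha$ with $0<\alpha\leq1$, the remainder is $O(\eps^\alpha)$, and no larger exponent is valid for all symbols.
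\end{itemize}
\end{example}

\begin{example}
Consider the abelian group $\R^2$ with weights $(1,2)$, which is not stratified, and $\Phi(s,t)=(s+f(t),t)$. At $x=(s,t)$,
$$
\Phi_{x,\eps}(u)=\big(u_1+\eps^{-1}(f(t+\eps^2u_2)-f(t)),\ u_2\big).
$$
If $f$ is a Weierstrass function of H\"older exponent $\gamma\in(1/2,1)$, then $\Phi$ is nowhere differentiable in the usual sense. Yet it is of class $\mathcal C_P^{1,2\gamma-1}$, so the calculus is invariant with remainder $O(\eps^{2\gamma-1})$.

If $f(t)=|t|^{1/2}$, then $\Phi$ is admissible and $A$ is the identity almost everywhere. But $\beta(0,\eps)$ is a positive constant by homogeneity, so the calculus is not invariant. On general graded groups, the condition on $\omega_K$ in Theorem~\ref{thm:inv} therefore cannot be replaced by a condition on the almost everywhere defined Pansu derivative.
\end{example}

\begin{remark}\label{rem:smooth}
If a $\mathcal C^1$ diffeomorphism $\Phi$ satisfies (i) of Theorem~\ref{thm:inv}, then both $\Phi$ and $\Phi^{-1}$ preserve the filtration. Indeed, $\Phi$ is locally Lipschitz for $d$ and $d'$, so $|\Theta'(\Phi(\exp_xte_j),\Phi(x))|\lesssim|t|^{1/\upsilon_j}$ for $1\leq j\leq n$. The components of weight greater than $\upsilon_j$ are then $o(t)$, and the corresponding components of $d_x\Phi(X_j)$ vanish. The same argument applies to $\Phi^{-1}$.

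The condition on $\Phi^{-1}$, which is implicit in \cite[Theorem~1.8]{FFF}, follows from the one on $\Phi$ when the weights of $M$ and $N$ agree. It cannot be dropped in general. The identity from the Heisenberg group onto $\R^3$ with all weights equal to one preserves the filtration, but it is not locally bi-Lipschitz.
\end{remark}

\end{document}
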